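\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,mathtools,mathrsfs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\density}{\mathscr{D}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\MALG}{\textrm{\scshape Malg}}
\DeclareMathOperator{\Ball}{B}
\DeclareMathOperator{\Fr}{Fr}
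\DeclareMathOperator{\Blur}{Blr}
\DeclareMathOperator{\Sharp}{Shrp}
\DeclareMathOperator{\exc}{exc}

\title[Exceptional points in all dimensions]{Exceptional points for Lebesgue density, uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is an absolute constant $c>0$ such that, for every $n$ and every measurable $A\subseteq\R^n$ that is neither null nor co-null, there is a point at which both $A$ and its complement have lower density at least $c$. The best bound previously available decays exponentially with $n$. If $c$ is allowed to depend on $\varepsilon>0$, but still not on $n$, such points form a set of Hausdorff dimension at least $n-1-\varepsilon$. Conversely, $c$ cannot exceed $1/3$ in any dimension, and for comeager many $[A]$ in the measure algebra of $\R^n$ the density of $A$ at every point is $0$, $1$, or undefined.
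\end{abstract}

\maketitle

\section{Statement of the main results}

This paper is about the points at which the conclusion of the Lebesgue density theorem fails, and about how badly it must fail. We begin with some definitions, taken from Andretta, Camerlo and Costantini~\cite{ACC}. Let $\lambda$ be the Lebesgue measure on $\R^n$, and let $\Ball(x;r)$ be the open Euclidean ball. For a measurable set $A$, let $\density^-_A(x)$ and $\density^+_A(x)$ be the lower and upper limits of $\lambda(A\cap\Ball(x;r))/\lambda(\Ball(x;r))$ as $r\downarrow0$. When they agree, their common value is the density of $A$ at $x$. The set $A$ is nontrivial if it is neither null nor co-null. It is solid if the density exists everywhere, and it is spongy if the density fails to exist somewhere and takes only the values $0$ and $1$ where it does exist. Put
\[
\exc_A(x)=\min\{\density^-_A(x),\,1-\density^+_A(x)\},\qquad
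\bdelta_A=\sup_x\exc_A(x),\qquad
\bdelta(\R^n)=\inf_A\bdelta_A ,
\]
the infimum being over all nontrivial $A\subseteq\R^n$.

It is shown in~\cite[Section 7]{ACC} that a nontrivial solid subset of $\R^n$ has density $1/2$ at some point, so that $\bdelta_A=1/2$, and that spongy sets exist. (The existence is stated there for $\R^n$, and the construction is carried out in $\R$.) The number $\bdelta(\R^n)$ measures what is left of the first result when solidity is dropped. On the line it is known exactly. Kolyada~\cite{Kol} proved $1/4\le\bdelta(\R)<1/2$, the bounds were narrowed in~\cite{Sze,CGO}, and Kurka~\cite{Kur} identified $\bdelta(\R)=0.268486\ldots$ as the real root of $8x^3+8x^2+x-1$. For $n\ge2$ the best results we know of are due to Lahti~\cite{Lah}. His construction of strong boundary points in doubling spaces~\cite[Section 3]{Lah} gives $\bdelta(\R^n)\ge2^{-12n-2}$. Answering a question of Chleb\'ik~\cite{Chl}, he also proved that $A$ has finite perimeter as soon as $\{x\mid\exc_A(x)\ge\beta_n\}$ has finite $(n-1)$-dimensional Hausdorff measure, where $\beta_n$ is an explicit constant of size $2^{-26n^2+o(n^2)}$.

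We show that there is no decay with the dimension at all: there is $c>0$ such that
\[
c\le\bdelta(\R^n)\le1/3\qquad\text{for every }n\ge1
\]
(Corollary~\ref{cor:delta}). The lower bound comes from Theorem~\ref{thm:main}, our main result. It provides, for each $\varepsilon>0$, a constant $c(\varepsilon)>0$ independent of $n$ such that $\{x\mid\exc_A(x)\ge c(\varepsilon)\}$ has Hausdorff dimension at least $n-1-\varepsilon$ near every point of the measure-theoretic frontier of $A$. The upper bound comes from Theorem~\ref{thm:generic}: for comeager many $[A]$ in the measure algebra of $\R^n$, the set $A$ is spongy and $\bdelta_A\le1/3$. (In the Cantor space the generic set was known to be spongy, see~\cite[Section 1]{AC}.) We do not obtain the endpoint $\varepsilon=0$, nor a useful numerical value of $c$; see Remarks~\ref{rmk:final}.

As in~\cite{Lah}, the required points are found by passing to smaller and smaller scales. Doing this with balls costs a factor exponential in $n$. We use instead compact sets whose neighborhoods grow at a rate independent of $n$, which we call stout. An energy inequality for the heat equation, together with Petridis' proof of Pl\"unnecke's inequality~\cite{Pet}, leads from one stout set to the next.

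Section~\ref{sec:prelim} fixes the notation and compares ball averages with Gaussian averages. Stout sets are studied in Section~\ref{sec:stout}. The main theorem is proved in Section~\ref{sec:main}, and spongy sets are the subject of Section~\ref{sec:spongy}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Densities}
We write $\omega_n=\lambda(\Ball(0;1))$ and
\[
m_A(x,r)=\frac{\lambda(A\cap\Ball(x;r))}{\lambda(\Ball(x;r))}.
\]
The set of \markdef{blurry} points $\Blur(A)$ consists of the $x$ with $\density_A^-(x)<\density_A^+(x)$. The set of \markdef{sharp} points $\Sharp(A)$ consists of the $x$ where the density exists and lies in $(0;1)$. So $A$ is spongy iff $\Sharp(A)=\emptyset\ne\Blur(A)$. The \markdef{$\lambda$-frontier} $\Fr_\lambda(A)$ is the set of points all of whose neighborhoods meet both $A$ and $A^\complement$ in positive measure. By connectedness it is nonempty when $A$ is nontrivial.

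The \markdef{measure algebra} $\MALG(\R^n)$ is the set of classes $[A]$ of measurable sets modulo null sets, with the complete metric $\min\{1,\lambda(A\symdif B)\}$. The map $([A],x)\mapsto m_A(x,r)$ is continuous for each $r>0$.

For $X\subseteq\R^n$ let $d_X$ be the distance from $X$, with $d_\emptyset=+\infty$, and let $N_s(X)=\{x\mid d_X(x)<s\}$. Integrals with no specified domain are over $\R^n$, with respect to $\lambda$.

\subsection{Ball averages and Gaussian averages}
Let $H$ be a random vector uniformly distributed in $\Ball(0;\sqrt{n+2})$, and let $\Gamma$ be a standard Gaussian vector. Both are rotation invariant, with coordinates of variance $1$. For $t>0$ set
\[
M_tf(x)=\Ex f(x+\sqrt t\,H),\qquad P_tf(x)=\Ex f(x+\sqrt t\,\Gamma).
\]
Thus $M_t\one_A(x)=m_A(x,\sqrt{(n+2)t})$, and $\partial_tP_tf=\frac12\Delta P_tf$.

Let $g$ be the standard Gaussian density on $\R$, and $G$ its distribution function. The first coordinate $H_1$ of $H$ has density $k_n(s)=c_n(1-s^2/(n+2))_+^{(n-1)/2}$, and $k_n\to g$ pointwise. For $n\ge12$ we have $(1-s^2/(n+2))_+^{(n-5)/2}\le e^{-s^2/4}$, and hence
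\begin{equation}\label{eq:kn}
|k_n(s)|+|k_n'(s)|+|k_n''(s)|\le C(1+s^2)e^{-s^2/4}\qquad(n\ge12)
\end{equation}
with $C$ absolute.

The first lemma says that the center of a ball of radius $r$ can be moved by a multiple of $r/\sqrt n$ at a cost independent of $n$, provided that the radius is slightly increased.

\begin{lemma}\label{lem:move}
Let $0<\delta\le1/2$ and $R>0$, and put $D=R^2+2R\sqrt{2/\delta}$ and $c=\delta e^{-D/2}/2$. If $|x-y|\le R\sqrt s$ and $\delta\le M_s\one_A(y)\le1-\delta$, then
\[
c\le m_A\bigl(x,\sqrt{(n+2+D)s}\bigr)\le1-c .
\]
\end{lemma}

\begin{proof}
Write $y-x=|y-x|\,e$ with $|e|=1$. By Chebyshev's inequality, $H\cdot e>\sqrt{2/\delta}$ has probability at most $\delta/2$. Outside this event $|y+\sqrt s\,H-x|^2<(n+2+D)s$. So $A\cap\Ball(x;\sqrt{(n+2+D)s})$ has measure at least $\frac\delta2\lambda(\Ball(y;\sqrt{(n+2)s}))$. The volumes of the two balls have ratio $(1+D/(n+2))^{n/2}\le e^{D/2}$, which gives the lower bound. For the upper bound replace $A$ with $A^\complement$.
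\end{proof}

Given $\theta\in[1/4;1)$, let
\[
\err_\theta f(x)=\sup_{k\ge0}\ \sup_{\theta^{k+1}<t\le\theta^k}\bigl|M_tf(x)-P_{\theta^k}f(x)\bigr| .
\]
This operator is subadditive, and $\err_\theta f\le1$ when $0\le f\le1$. It is estimated by the square function method familiar from the dimension-free maximal inequalities of Stein and Bourgain, see~\cite{Bou}.

\begin{lemma}\label{lem:L2}
For every $\alpha>0$ there are $\theta\in[1/4;1)$ and $n_0\ge12$ such that $\|\err_\theta f\|_2\le\alpha\|f\|_2$ for all $n\ge n_0$ and all $f\in L^2(\R^n)$.
\end{lemma}

\begin{proof}
If $f_i\to f$ in $L^2$, then $\err_\theta f\le\liminf_i\err_\theta f_i$ pointwise. So by Fatou's lemma we may take $f$ to be a real Schwartz function. The operator $M_t-P_t$ has Fourier multiplier $\psi_n(\sqrt t\,|\xi|)$, where
\[
\psi_n(\rho)=\int_\R\cos(\rho s)\,(k_n(s)-g(s))\,ds .
\]
We have $\psi_n(0)=0$. By~\eqref{eq:kn} and integration by parts, $\psi_n\to0$ pointwise and
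\[
|\psi_n(\rho)|\le C\min\{\rho,\rho^{-1}\},\qquad|\psi_n'(\rho)|\le C\min\{1,\rho^{-2}\}
\]
with $C$ absolute. The function $F_t=M_tf-P_tf$ tends to $0$ as $t\downarrow0$, so $\sup_tF_t^2\le2\int_0^\infty|F_t|\,|\partial_tF_t|\,dt$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\Bigl\|\sup_t|F_t|\Bigr\|_2^2\le2\Bigl(\int_0^\infty\psi_n(\rho)^2\,\frac{d\rho}\rho\Bigr)^{1/2}\Bigl(\int_0^\infty\rho\,\psi_n'(\rho)^2\,d\rho\Bigr)^{1/2}\|f\|_2^2 .
\]
As $n\to\infty$ the first integral tends to $0$ by dominated convergence, and the second stays bounded. Finally, for $\theta^{k+1}<t\le\theta^k$,
\[
|P_tf-P_{\theta^k}f|^2\le\log(1/\theta)\int_0^\infty s\,|\partial_sP_sf|^2\,ds .
\]
The right-hand side does not depend on $k$ or $t$, and by Plancherel's theorem its integral is $\frac14\log(1/\theta)\|f\|_2^2$. So it suffices to take $n_0$ large and $\theta$ close to $1$.
\end{proof}

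\section{Stout sets}\label{sec:stout}

\begin{definition}
Let $h>0$. A compact $X\subseteq\R^n$ is \markdef{$h$-stout} if
\[
\lambda(N_s(X))\le2e^{hs}\lambda(X)\qquad\text{for all }s>0 .
\]
For $U$ open, $v_h(U)$ is the supremum of the measures of the $h$-stout subsets of $U$.
\end{definition}

The empty set is stout, and any other stout set has positive measure.

\subsection{Finding stout sets}
An open set with few stout subsets satisfies a Poincar\'e inequality. The heart of the proof is the argument of Petridis~\cite[Section 2]{Pet}, with measure in place of cardinality.

\begin{lemma}\label{lem:poincare}
Let $\varphi\colon\R^n\to[0;1]$ be Lipschitz with compact support, and let $U=\{\varphi>0\}$. Then for all $h>0$
\[
\int\varphi^2\le2v_h(U)+\frac4{h^2}\int|\nabla\varphi|^2 .
\]
\end{lemma}

\begin{proof}
Fix $0<a\le1/h$, and for compact $X$ let $Q(X)=(1+ha)\lambda(X)-\lambda(N_a(X))$.

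\begin{claim}
$Q(F)\le ha\,v_h(U)$ for every compact $F\subseteq U$.
\end{claim}

\begin{proof}
The compact subsets of $F$, the empty set included, form a compact space in the Vietoris topology. On this space $\lambda(X)$ is upper semicontinuous and $\lambda(N_a(X))$ is lower semicontinuous. So $Q$ attains its maximum at some $X$. Since $Q(F)\le Q(X)\le ha\,\lambda(X)$, it is enough to show that $X$ is $h$-stout. By maximality, for all compact $X'\subseteq X$,
\begin{equation}\label{eq:max}
\lambda(N_a(X))-\lambda(N_a(X'))\le(1+ha)\bigl(\lambda(X)-\lambda(X')\bigr).
\end{equation}

Let $s>0$ and let $z_1,z_2,\dots$ be dense in $\Ball(0;s)$. Put $S_i=\{z_1,\dots,z_i\}$, $S_0=\emptyset$, and
\[
X_i=\{x\in X\mid x+z_i\in X+S_{i-1}\}.
\]
Each $X_i$ is compact, and $\lambda(X+S_j)=\sum_{i\le j}(\lambda(X)-\lambda(X_i))$. Moreover $N_a(X_i)+z_i\subseteq N_a(X)+S_{i-1}$. Hence by~\eqref{eq:max}
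\[
\lambda(N_a(X)+S_j)\le\sum_{i\le j}\bigl(\lambda(N_a(X))-\lambda(N_a(X_i))\bigr)\le(1+ha)\lambda(X+S_j).
\]
Letting $j\to\infty$ we get $\lambda(N_{s+a}(X))\le(1+ha)\lambda(N_s(X))$. Also $\lambda(N_a(X))\le(1+ha)\lambda(X)$, by~\eqref{eq:max} with $X'=\emptyset$. Therefore $\lambda(N_s(X))\le(1+ha)^{\lceil s/a\rceil}\lambda(X)\le2e^{hs}\lambda(X)$.
\end{proof}

Let $\phi=\varphi^2$ and $\phi_a(x)=\sup_{|y-x|<a}\phi(y)$. Apply the claim to $F=\{\phi\ge\tau\}$, note that $N_a(F)\subseteq\{\phi_a\ge\tau\}$, and integrate over $\tau\in(0;1]$. This gives
\[
\int\phi\le v_h(U)+\frac1h\int\frac{\phi_a-\phi}a .
\]
As $a\downarrow0$ the last integral tends to $\int|\nabla\phi|$, by Rademacher's theorem and dominated convergence. To conclude, use $h^{-1}|\nabla\phi|\le\frac12\varphi^2+2h^{-2}|\nabla\varphi|^2$.
\end{proof}

\subsection{Averages near a stout set}
Let $X$ be nonempty and $\Lambda$-stout, and let $w=e^{-\Lambda d_X}$. For $R\ge0$,
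\begin{equation}\label{eq:weight}
\int_{\{d_X\ge R\}}w^2\le\int_R^\infty2\Lambda e^{-2\Lambda s}\lambda(N_s(X))\,ds\le4e^{-\Lambda R}\lambda(X).
\end{equation}
In particular $\int w^2\le4\lambda(X)$. We need a version of Lemma~\ref{lem:L2} for this weight.

\begin{lemma}\label{lem:local}
For all $\Lambda,\alpha>0$ there are $\theta\in[1/4;1)$ and $n_0\ge12$ such that, whenever $n\ge n_0$, $X\subseteq\R^n$ is nonempty and $\Lambda$-stout, and $f\colon\R^n\to[0;1]$ is measurable,
\[
\int e^{-2\Lambda d_X}\,\err_\theta f\le\alpha\lambda(X).
\]
\end{lemma}

\begin{proof}
Write $d=d_X$ and $N_s=N_s(X)$. Choose $R>0$ with $4e^{-\Lambda R}\le\alpha/3$. By~\eqref{eq:weight} it is enough to show that $\int_{N_R}\err_\theta f\le2\alpha\lambda(X)/3$. For $R'>R$ write $f=f_1+f_2$, where $f_1=f\one_{N_{R'}}$.

Let $q_H(x)$ be the probability that the segment from $x$ to $x+H$ is not contained in $N_{R'}$, and define $q_\Gamma$ likewise. Then $M_tf_2\le q_H$ and $P_tf_2\le q_\Gamma$ for all $t\le1$, so $\err_\theta f_2\le q_H+q_\Gamma$. Fix a value of $H$. For almost every $x\in N_R$ whose segment leaves $N_{R'}$,
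\[
R'-R\le\int_0^1|H\cdot\nabla d(x+sH)|\,\one_{N_{R'}}(x+sH)\,ds .
\]
Apply Jensen's inequality with the convex function $\Psi(r)=e^{2\Lambda r}-1$, which vanishes at $0$. Then integrate in $x$ and take the expectation. Since $|\nabla d|\le1$ and $H$ is rotation invariant,
\[
\Psi(R'-R)\int_{N_R}q_H\le\int_{N_{R'}}\Ex\,\Psi(|H\cdot\nabla d(y)|)\,dy\le2e^{\Lambda R'}\lambda(X)\,\Ex\,\Psi(|H_1|).
\]
By~\eqref{eq:kn} the last expectation is bounded in terms of $\Lambda$ alone. The same computation applies to $\Gamma$. As $e^{\Lambda R'}/\Psi(R'-R)\to0$ when $R'\to\infty$, we can fix $R'$, depending only on $\Lambda$ and $\alpha$, so that $\int_{N_R}\err_\theta f_2\le\alpha\lambda(X)/3$.

Now take $\theta$ and $n_0$ from Lemma~\ref{lem:L2}, with $\alpha e^{-\Lambda R'}/6$ in place of $\alpha$. Then
\[
\int_{N_R}\err_\theta f_1\le\lambda(N_R)^{1/2}\|\err_\theta f_1\|_2\le\frac\alpha6e^{-\Lambda R'}\lambda(N_{R'})\le\frac\alpha3\lambda(X).\qedhere
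\]
\end{proof}

\section{The set of exceptional points}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0;1)$ there is $c>0$ with the following property. Let $n\ge1$, let $A\subseteq\R^n$ be measurable, and let $U$ be an open set that meets $\Fr_\lambda(A)$. Then
\[
\{x\in U\mid c\le\density^-_A(x)\le\density^+_A(x)\le1-c\}
\]
is nonempty and has Hausdorff dimension at least $n-1-\varepsilon$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Some notation}
Fix $\varepsilon$, and put
\[
p=\frac12+\frac\varepsilon4,\qquad\gamma=\frac12+\frac\varepsilon2,\qquad\kappa=1-\frac1{2p},\qquad\sigma=\frac12e^{-1/\kappa},\qquad\Lambda=\frac8{\sqrt\kappa}.
\]
Thus $1/2<p<\gamma<1$ and $0<\kappa<1$. Given a nontrivial $A$, let
\[
u(x,t)=P_t\one_A(x)\in(0;1),\qquad Y=G^{-1}(u),\qquad b=e^{-pY^2/2}.
\]
These functions are smooth for $t>0$, and $b$ is small exactly where $u$ is close to $0$ or $1$. Since $u(\cdot,t)\to\one_A$ almost everywhere as $t\downarrow0$, we have $b(\cdot,t)\to0$ almost everywhere.

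The heat equation for $u$ becomes $2\partial_tY=\Delta Y-Y|\nabla Y|^2$, whence
\begin{equation}\label{eq:b}
2\partial_tb-\Delta b=\bigl(p+(p-p^2)Y^2\bigr)\,b\,|\nabla Y|^2 .
\end{equation}
We also use the bound of Bakry and Ledoux~\cite{BL},
\begin{equation}\label{eq:BL}
|\nabla Y|\le t^{-1/2}.
\end{equation}
To check it, fix $(x,t)$ and a unit vector $e$. Then $\sqrt t\,\partial_eu=\Ex[\one_A(x+\sqrt t\,\Gamma)\,\Gamma\cdot e]$, so
\[
\sqrt t\,\partial_eu+Yu\le\Ex(\Gamma\cdot e+Y)_+=g(Y)+Yu ,
\]
while $\partial_eu=g(Y)\partial_eY$.

\begin{definition}
A pair $(X,t)$ with $t>0$ is \markdef{admissible} if $X$ is nonempty and $(\Lambda/\sqrt t)$-stout, and $b(x,t)>\sigma$ for all $x\in X$.
\end{definition}

\subsection{The energy inequality}

\begin{lemma}\label{lem:energy}
Let $\zeta\colon\R^n\to[0;1]$ be Lipschitz with compact support, and let $Z(t)=\int\zeta^2b(\cdot,t)^2$. Let $V(t)$ be the supremum of $\lambda(X)$ over the admissible pairs $(X,t)$ with $X\subseteq\{\zeta>0\}$, or $0$ if there are none. Then
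\[
Z'(t)\le\frac1t\min\{pZ(t),\,8V(t)\}+\frac2\kappa\int b^2|\nabla\zeta|^2 .
\]
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:b} by $\zeta^2b$ and integrate by parts. Since $|\nabla b|^2=p^2Y^2b^2|\nabla Y|^2$ and $2p^2-p=2\kappa p^2$,
\begin{align}
Z'&=p\int\zeta^2b^2|\nabla Y|^2-2\kappa\int\zeta^2|\nabla b|^2-2\int\zeta b\,\nabla\zeta\cdot\nabla b\notag\\
&\le p\int\zeta^2b^2|\nabla Y|^2-\kappa\int\zeta^2|\nabla b|^2+\frac1\kappa\int b^2|\nabla\zeta|^2 .\label{eq:energy}
\end{align}
By~\eqref{eq:BL} the first term is at most $pZ/t$, which proves one of the two bounds.

For the other one, note that $pb^2|\nabla Y|^2\le\frac\kappa2|\nabla b|^2$ wherever $Y^2\ge2/(\kappa p)$. Elsewhere $b>2\sigma$, so $pb^2|\nabla Y|^2\le\frac4t(b-\sigma)^2$ by~\eqref{eq:BL}. Thus, with $\varphi=\zeta\,(b-\sigma)_+$,
\[
p\int\zeta^2b^2|\nabla Y|^2\le\frac\kappa2\int\zeta^2|\nabla b|^2+\frac4t\int\varphi^2 .
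\]
Apply Lemma~\ref{lem:poincare} with $h=\Lambda/\sqrt t$. Here $v_h(\{\varphi>0\})=V(t)$ and $|\nabla\varphi|^2\le2\zeta^2|\nabla b|^2+2b^2|\nabla\zeta|^2$, so
\[
\frac4t\int\varphi^2\le\frac{8V(t)}t+\frac{32}{\Lambda^2}\int\bigl(\zeta^2|\nabla b|^2+b^2|\nabla\zeta|^2\bigr).
\]
Since $32/\Lambda^2=\kappa/2\le1/\kappa$, substituting in~\eqref{eq:energy} completes the proof.
\end{proof}

A first application provides the starting point of the construction. Here the dependence of the constants on $n$ does not matter.

\begin{lemma}\label{lem:start}
Let $B$ be an open ball such that $B\cap A$ and $B\setminus A$ have positive measure. For every $\tau>0$ there is an admissible pair $(X,t)$ with $X\subseteq B$ and $t<\tau$.
\end{lemma}

\begin{proof}
Suppose not. Let $\zeta=\min\{1,d_{B^\complement}\}$ and $Z_k(t)=\int_B\zeta^{2k}b^2$. For $k\ge1$ and $t<\tau$, Lemma~\ref{lem:energy} applied to $\zeta^k$ gives $Z_k'\le2\kappa^{-1}k^2Z_{k-1}$. As $Z_0\le\lambda(B)$ and $Z_k(t)\to0$ when $t\downarrow0$, induction yields $Z_k(t)=O(t^k)$.

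On the other hand, pick $x_0,x_1\in B$ with $u(x_i,t)\to i$ as $t\downarrow0$. For small $t$ the segment from $x_0$ to $x_1$ contains a point $x_t$ with $Y(x_t,t)=0$. By~\eqref{eq:BL}, $b(\cdot,t)\ge e^{-1/2}$ on $\Ball(x_t;\sqrt t)$. Since $\zeta$ is bounded away from $0$ near the segment, $t^{-n/2}Z_n(t)$ is bounded away from $0$ for small $t$. This contradicts $Z_n(t)=O(t^n)$.
\end{proof}

\subsection{Passing to a smaller scale}

\begin{proposition}\label{prop:step}
There are $\alpha,\delta,K>0$ and $n_0\ge12$, depending only on $\varepsilon$, such that the following holds for all $n\ge n_0$ and all nontrivial $A\subseteq\R^n$. Let $(X,t)$ be admissible, and let $O$ be a measurable set with $\lambda(O)\le\alpha\lambda(X)$. Then there is an admissible pair $(X',t')$ such that
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{step:a} $t'\le t/4$ and $\lambda(X')\ge(t'/t)^\gamma\lambda(X)$,
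\item\label{step:b} $X'\subseteq N_{K\sqrt t}(X)$,
\item\label{step:c} for all $x\in X'$ and $s\in[t';t]$ there is $y\notin O$ such that $|x-y|\le K\sqrt s$ and $\delta\le M_s\one_A(y)\le1-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The statement is invariant under dilations, so we assume that the given scale is $1$, and use $t$ as a variable. Let $C_0=4\Lambda^2/\kappa$. The constants are chosen in the following order.
\begin{itemize}[leftmargin=1.5pc]
\item Since $\gamma>p$, we can choose first $T\in(0;1/4]$ and then $\alpha>0$ so that
\begin{equation}\label{eq:choice}
16T^{\gamma-p}+7\alpha T^{-p}<e^{-C_0}\sigma^2 .
\end{equation}
\item Choose $\delta\in(0;1/4)$ so that $b^2\le\alpha$ whenever $u\notin[2\delta;1-2\delta]$.
\item Take $\theta$ and $n_0$ from Lemma~\ref{lem:local}, with $\alpha\delta$ in place of $\alpha$.
\item Put $q=\sqrt\theta$, $L=8/\bigl((1-q)\sqrt{\kappa\alpha}\bigr)$, and $K=2L$.
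\end{itemize}

Let $t_k=\theta^k$ for $k\ge-1$. Let $W_{-1}=X$, and for $k\ge0$ let
\[
W_k=\{y\notin O\mid\err_\theta\one_A(y)\le\delta\text{ and }2\delta\le u(y,t_k)\le1-2\delta\}.
\]
For $k\ge-1$ define
\[
D_k=\min\Bigl\{1,\frac{d_{W_k}}{L\sqrt{t_k}}\Bigr\},\qquad\eta_k=\Bigl(1-\sum_{j=-1}^kD_j^2\Bigr)_+ .
\]
The $\eta_k$ are Lipschitz and compactly supported, and $1\ge\eta_{-1}\ge\eta_0\ge\dots\ge0$.

\begin{claim}\label{cl:support}
If $t'\in(t_{k+1};t_k]$ with $k\ge0$, and $X'\subseteq\{\eta_k>0\}$, then \ref{step:b} and \ref{step:c} hold.
\end{claim}

\begin{proof}
Let $x\in X'$. Then $d_{W_j}(x)<L\sqrt{t_j}$ for $-1\le j\le k$. As $t_{-1}\le4$, the case $j=-1$ gives~\ref{step:b}. If $s\in[t';1]$, then $s\in(t_{j+1};t_j]$ for some $0\le j\le k$, and there is $y\in W_j$ with $|x-y|<L\sqrt{t_j}\le K\sqrt s$. Since $|M_s\one_A(y)-u(y,t_j)|\le\delta$, this $y$ satisfies~\ref{step:c}.
\end{proof}

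\begin{claim}\label{cl:gradient}
$\sum_{k\ge0}t_k|\nabla\eta_k|^2\le\kappa\alpha/16$ almost everywhere.
\end{claim}

\begin{proof}
The gradient of $\eta_k$ vanishes almost everywhere on $\{\eta_k=0\}$. Almost everywhere on $\{\eta_k>0\}$, by the Cauchy--Schwarz inequality,
\[
t_k|\nabla\eta_k|^2\le\frac4{L^2}\Bigl(\sum_{j=-1}^kq^{k-j}D_j\Bigr)^2\le\frac4{L^2(1-q)}\sum_{j=-1}^kq^{k-j}D_j^2 .
\]
Fix $x$ and sum over the $k$ with $\eta_k(x)>0$. The numbers $D_j(x)^2$ that occur have sum at most $1$, by the definition of $\eta_k$. So the total is at most $4L^{-2}(1-q)^{-2}=\kappa\alpha/16$.
\end{proof}

Let $w=e^{-\Lambda d_X}$. For $k\ge0$ and $t\in(t_{k+1};t_k]$, let $Z(t)$ and $V(t)$ be the quantities of Lemma~\ref{lem:energy} for $\zeta=w\eta_k$, and let
\[
E(t)=\frac4\kappa\int w^2|\nabla\eta_k|^2 .
\]
If $V(t')>(t')^\gamma\lambda(X)$ for some $t'\le T$, then we are done by Claim~\ref{cl:support}. So assume, aiming at a contradiction, that
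\begin{equation}\label{eq:thin}
V(t)\le t^\gamma\lambda(X)\qquad\text{for all }t\le T .
\end{equation}

We have $|\nabla(w\eta_k)|^2\le2\Lambda^2w^2\eta_k^2+2w^2|\nabla\eta_k|^2$ and $b\le1$. So inside each interval $(t_{k+1};t_k)$ Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:ode}
Z'(t)\le\frac1t\min\{pZ(t),8V(t)\}+C_0Z(t)+E(t).
\end{equation}
By Claim~\ref{cl:gradient} and~\eqref{eq:weight},
\begin{equation}\label{eq:E}
\int_0^1E(t)\,dt\le\frac\alpha4\int w^2\le\alpha\lambda(X).
\end{equation}
Put $Z(1^+)=\int w^2\eta_{-1}^2b(\cdot,1)^2$. Since $w=\eta_{-1}=1$ and $b(\cdot,1)>\sigma$ on $X$, we have $Z(1^+)\ge\sigma^2\lambda(X)$. At each $t_k$ with $k\ge0$ the function $Z$ jumps by
\[
J_k=Z(t_k^+)-Z(t_k)=\int w^2(\eta_{k-1}^2-\eta_k^2)\,b(\cdot,t_k)^2\ge0 .
\]
The integrand vanishes on $W_k$, and outside $W_k$ we have $b(\cdot,t_k)^2\le\alpha+\one_O+\delta^{-1}\err_\theta\one_A$. The differences $\eta_{k-1}^2-\eta_k^2$ add up to at most $1$. Hence by~\eqref{eq:weight} and Lemma~\ref{lem:local},
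\begin{equation}\label{eq:J}
\sum_{k\ge0}J_k\le\alpha\int w^2+\lambda(O)+\frac1\delta\int w^2\err_\theta\one_A\le6\alpha\lambda(X).
\end{equation}

Let $\rho(t)=e^{-C_0t}\max\{t,T\}^{-p}$, so that $\rho\le T^{-p}$. Use~\eqref{eq:ode} with the bound $pZ$ for $t>T$, and with the bound $8V$ and~\eqref{eq:thin} for $t<T$. Away from $T$ and the $t_k$ this gives
\[
(\rho Z)'(t)\le T^{-p}\bigl(E(t)+8t^{\gamma-1}\lambda(X)\one_{(0;T)}(t)\bigr).
\]
Also $Z(t)\le\int w^2b(\cdot,t)^2\to0$ as $t\downarrow0$, by dominated convergence. Integrate over $(0;1)$ and add the jumps. By~\eqref{eq:E}, \eqref{eq:J} and $\gamma>1/2$,
\[
e^{-C_0}\sigma^2\lambda(X)\le\rho(1)Z(1^+)\le T^{-p}\bigl(7\alpha+16T^\gamma\bigr)\lambda(X).
\]
This contradicts~\eqref{eq:choice}.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha,\delta,K,n_0$ be as in Proposition~\ref{prop:step}, and let $c_0$ be the constant $c$ of Lemma~\ref{lem:move} for $\delta$ and $R=3K$. All of these depend only on $\varepsilon$.

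Suppose first that $n\ge n_0$. Let $\beta=n-1-\varepsilon=n-2\gamma$ and $\Sigma=\{x\in U\mid\exc_A(x)\ge c_0\}$. We show that $\Sigma$ has positive $\beta$-dimensional Hausdorff measure.

Apply Lemma~\ref{lem:start} to a small ball centered in $U\cap\Fr_\lambda(A)$. We get an admissible pair $(X_0,s_0)$ with $N_{3K\sqrt{s_0}}(X_0)\subseteq U$. If $\Sigma$ were null for the $\beta$-dimensional measure, it could be covered by countably many balls $\Ball(z_i;r_i)$ such that $r_i\le\sqrt{s_0}$ and
\[
\omega_n(3K+1)^n\sum_ir_i^\beta\le\alpha s_0^{-\gamma}\lambda(X_0).
\]

We define by induction admissible pairs $(X_k,s_k)$ with $\lambda(X_k)\ge(s_k/s_0)^\gamma\lambda(X_0)$. Given $(X_k,s_k)$, let $O_k$ be the union of the balls $\Ball(z_i;(3K+1)r_i)$ with $r_i\le\sqrt{s_k}$. For these balls $r_i^n\le s_k^\gamma r_i^\beta$, so
\[
\lambda(O_k)\le\alpha(s_k/s_0)^\gamma\lambda(X_0)\le\alpha\lambda(X_k).
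\]
Proposition~\ref{prop:step}, applied to $(X_k,s_k)$ and $O_k$, yields $(X_{k+1},s_{k+1})$.

Choose $x_j\in X_j$. By \ref{step:a} and \ref{step:b}, for $j>k$ we have $d_{X_k}(x_j)\le K\sum_{i\ge k}\sqrt{s_i}\le2K\sqrt{s_k}$. So the sequence $(x_j)_j$ has a cluster point $x$, and $d_{X_k}(x)\le2K\sqrt{s_k}$ for all $k$. In particular $x\in U$. If $s\in(s_{k+1};s_k]$, then $x$ is within $2K\sqrt s$ of a point of $X_{k+1}$. Hence by~\ref{step:c} there is $y$ such that
\begin{equation}\label{eq:y}
y\notin O_k,\qquad|x-y|\le3K\sqrt s,\qquad\delta\le M_s\one_A(y)\le1-\delta .
\end{equation}
The intervals $(s_{k+1};s_k]$ cover $(0;s_0]$. So Lemma~\ref{lem:move} shows that $c_0\le m_A(x,r)\le1-c_0$ for all sufficiently small $r$. Thus $x\in\Sigma$, and $x\in\Ball(z_i;r_i)$ for some $i$. Now use~\eqref{eq:y} with $s=r_i^2$ and the corresponding $k$. Then $r_i\le\sqrt{s_k}$ and $y\in\Ball(z_i;(3K+1)r_i)\subseteq O_k$, a contradiction.

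Suppose now that $n<n_0$, and let $l=n_0-n$. A ball of $\R^n\times\R^l$ is contained in the product of the two balls with the same radius and corresponding centers. Therefore
\[
\exc_{A\times\R^l}(x,x')\le\frac{\omega_n\omega_l}{\omega_{n_0}}\exc_A(x).
\]
Let $c$ be the least of $c_0$ and the finitely many numbers $c_0\omega_{n_0}/(\omega_n\omega_{n_0-n})$ with $1\le n<n_0$. Let $\Sigma'=\{x\in U\mid\exc_A(x)\ge c\}$. By the first case, applied to $A\times\R^l$ and $U\times\R^l$, the set $\Sigma'\times\R^l$ has Hausdorff dimension at least $n_0-1-\varepsilon>0$. So $\Sigma'\neq\emptyset$. Moreover $\dim(\Sigma'\times\R^l)\le\dim\Sigma'+l$ by~\cite[Theorem 8.10]{Mat}, and hence $\dim\Sigma'\ge n-1-\varepsilon$.
\end{proof}

\section{Spongy sets in $\R^n$}\label{sec:spongy}

We now show that, for most sets, the points given by Theorem~\ref{thm:main} are all blurry. The building block is a half-line followed by many equally spaced intervals, a configuration of the kind used by Szenes~\cite{Sze} on the line.

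\begin{lemma}\label{lem:config}
Let $n,k\ge1$. There is $N$ such that the set
\[
S=(-\infty;0]\cup\bigcup_{j=1}^N[j-1/3;j]
\]
has the following property: for each $a\in[0;N]$ there is $r>0$ with
\[
\bigl|m_{S\times\R^{n-1}}((a,0),r)-1/2\bigr|>1/6-1/k .
\]
\end{lemma}

\begin{proof}
For $F\subseteq\R$ abbreviate $m_{F\times\R^{n-1}}((a,0),r)$ to $\tilde m_F(a,r)$. Let $\Pi=\bigcup_{j\in\mathbb Z}[j-1/3;j]$ and $\Pi'=(-\infty;0]\cup\Pi$. By periodicity, as $r\to\infty$ we have $\tilde m_\Pi(a,r)\to1/3$ uniformly in $a$, and $\tilde m_{\Pi'}(a,r)\to\frac12(1+\frac13)=2/3$ uniformly for bounded $a$. Choose $r_1$ with $\tilde m_\Pi(a,r_1)<1/3+1/k$ for all $a$. Then choose $r_2$ with $\tilde m_{\Pi'}(a,r_2)>2/3-1/k$ for all $a\in[0;r_1]$, and take $N>r_1+r_2$. If $a\ge r_1$ then $\tilde m_S(a,r_1)\le\tilde m_\Pi(a,r_1)$. If $0\le a\le r_1$ then $\tilde m_S(a,r_2)=\tilde m_{\Pi'}(a,r_2)$.
\end{proof}

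\begin{theorem}\label{thm:generic}
Let $n\ge1$. For comeager many $[A]\in\MALG(\R^n)$ the set $A$ is spongy, $\bdelta_A\le1/3$, and $\Blur(A)$ has Hausdorff dimension at least $n-1$.
\end{theorem}

\begin{proof}
For $k\ge2$ let $\mathscr U_k$ be the set of all $[A]$ such that every $x$ with $|x|\le k$ satisfies one of the following:
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{gen:i} $m_A(x,r)\notin[1/k;1-1/k]$ for some $r<1/k$,
\item\label{gen:ii} $|m_A(x,r)-1/2|>1/6-1/k$ and $|m_A(x,r')-1/2|<1/k$ for some $r,r'<1/k$.
\end{enumerate}
Both conditions are open in $([A],x)$, so $\mathscr U_k$ is open by compactness of $\{x\mid|x|\le k\}$.

\begin{claim}
$\mathscr U_k$ is dense.
\end{claim}

\begin{proof}
Let $B=\Ball(0;k+1)$. Membership in $\mathscr U_k$ depends only on $A\cap B$. By Vitali's theorem, $A\cap B$ can be approximated in measure by a finite union $F$ of disjoint closed balls contained in $B$, say with centers $z_i$ and radii $R_i$. So it is enough to approximate $F$ by subsets of $B$ whose classes lie in $\mathscr U_k$. With $S$ as in Lemma~\ref{lem:config}, let
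\[
F_\tau=\bigcup_i\{x\mid|x-z_i|\in R_i+\tau S\}.
\]
Then $\lambda(F_\tau\symdif F)\to0$ as $\tau\downarrow0$. For small $\tau$ we have $F_\tau\subseteq B$, and the topological frontier of $F_\tau$ consists of the finitely many disjoint spheres $|x-z_i|=R_i+\tau a$, with $a$ in the frontier of $S$.

A point on none of these spheres satisfies~\ref{gen:i}. At a point $x$ on one of them the density is $1/2$, which provides $r'$. Let $r_a$ be the radius given by Lemma~\ref{lem:config} for the corresponding $a$. For small $\tau$ the value $m_{F_\tau}(x,\tau r_a)$ is the same at all points of the sphere. It tends to $m_{S\times\R^{n-1}}((a,0),r_a)$ as $\tau\downarrow0$, since the spheres magnified by $1/\tau$ converge locally to parallel hyperplanes. So for small $\tau$ all points of all the spheres satisfy~\ref{gen:ii}.
\end{proof}

The two trivial classes are not isolated, so comeager many $[A]$ are nontrivial and lie in $\bigcap_k\mathscr U_k$. Fix such an $A$ and any $x$. If~\ref{gen:i} holds for infinitely many $k$, then $\exc_A(x)=0$, and $x$ is not sharp. Otherwise~\ref{gen:ii} holds for infinitely many $k$. Then, as $r\downarrow0$, the ratio $m_A(x,r)$ clusters both at $1/2$ and at some value outside $(1/3;2/3)$. So $x$ is blurry and $\exc_A(x)\le1/3$.

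Thus $\Sharp(A)=\emptyset$ and $\bdelta_A\le1/3$. In particular every $x$ with $\exc_A(x)>0$ is blurry. By Theorem~\ref{thm:main}, $\Blur(A)$ is nonempty and has dimension at least $n-1-\varepsilon$ for every $\varepsilon>0$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:generic} together give:

\begin{corollary}\label{cor:delta}
There is $c>0$ such that $c\le\bdelta(\R^n)\le1/3$ for all $n\ge1$.
\end{corollary}

\begin{remarks}\label{rmk:final}
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item A half-space shows that $n-1-\varepsilon$ in Theorem~\ref{thm:main} cannot be replaced by anything larger than $n-1$. Lahti's theorem reaches the exponent $n-1$, with a threshold depending on $n$. We do not know whether his criterion for finite perimeter holds with an absolute threshold. The proof of Proposition~\ref{prop:step} loses a constant factor, and~\eqref{eq:choice} absorbs it only because $\gamma>p>1/2$.
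\item The constant $c$ can in principle be computed from the proof, but it is extremely small. The value of $\bdelta(\R^n)$ for $n\ge2$ is not determined here, and we do not know whether Kolyada's bound $1/4$ holds in every dimension.
\end{enumerate}
\end{remarks}

\end{document}
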